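\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\dif{{\rm d}}
\def\mE{{\mathbb E}}
\def\mR{{\mathbb R}}
\def\mI{{\mathbb I}}
\def\mB{{\mathbb B}}
\def\sF{{\mathscr F}}
\def\sG{{\mathscr G}}
\def\sH{{\mathscr H}}
\def\sS{{\mathscr S}}
\def\sX{{\mathscr X}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\Var{\operatorname{Var}}
\def\tr{\operatorname{tr}}
\def\Div{\operatorname{div}}
\allowdisplaybreaks

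\begin{document}

\title[A criterion for stochastic homeomorphism flows]{A Necessary and Sufficient Condition for Stochastic Homeomorphism Flows of SDEs with Uniformly Rough Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to Kunita's homeomorphism theorem in every dimension. Let the diffusion coefficient of a non-degenerate SDE be H\"older continuous of order greater than $1/2$, and let its increments at distance $r$ fluctuate by about $\omega(r)$, everywhere and in all directions. Then the SDE generates a stochastic homeomorphism flow if and only if $\int_{0+}r\,\omega(r)^{-2}\dif r=\infty$. The same test applies to additive noise with a distributional drift. When the integral converges, a lower bound for the fluctuations on one open set already excludes the flow.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

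Let $W$ be an $m$-dimensional Brownian motion on $(\Omega,\sF,P;(\sF_t))$. We ask when the solutions of the stochastic differential equation (SDE) in $\mR^d$
\begin{equation}\label{SDE}
\dif X_t=b(X_t)\dif t+\sigma_t(X_t)\dif W_t,\qquad t\in[0,1],
\end{equation}
depend homeomorphically on the starting point. Kunita's theorem \cite{Ku} covers Lipschitz coefficients. It was extended to diffusion coefficients with modulus of continuity $r\sqrt{\log(1/r)}$ in \cite{Mal,FZ,Zh05}. For non-degenerate noise, Zhang \cite{Zh}, building on Krylov and R\"ockner \cite{KR}, obtained the flow when $b,\nabla\sigma\in L^q_tL^p_x$ with $d/p+2/q<1$ (for $d=1$ one needs $p\geq2$, see \cite{La}). Luo and Zhao \cite{LZ} have recently treated critical form-bounded $b$ and $\nabla\sigma$.

All these conditions are sufficient ones, and much less is known about necessity. Specially constructed coefficients for which uniqueness or non-confluence fails are given in \cite{Ba,HR,La}. Exact criteria are known for translation invariant Gaussian vector fields which are one-dimensional \cite{Ha,Mat} or isotropic \cite{GV,LR}. There the distance between two solutions is itself a diffusion, so that Feller's test applies. No such reduction exists for (\ref{SDE}) with a given coefficient. We show that an exact criterion nevertheless holds, in all dimensions and without any symmetry, for coefficients which are equally rough everywhere.

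\begin{definition}\label{Def}
A stochastic homeomorphism flow of (\ref{SDE}) is a family of random homeomorphisms $\phi_{s,t}$ of $\mR^d$, $0\leq s\leq t\leq1$, with the following properties. Almost surely it is continuous in $(s,t,x)$, and $\phi_{u,t}\circ\phi_{s,u}=\phi_{s,t}$. For each $(s,x)$, the process $t\mapsto\phi_{s,t}(x)$ is an adapted solution starting from $x$ at time $s$. For each $s$, $(\phi_{s,t},W_t-W_s)_{t\geq s}$ is independent of $\sF_s$.
\end{definition}

If the SDE has unique strong solutions from every starting time, and $X_t(x)$ is jointly continuous and homeomorphic in $x$ as in \cite{Zh}, then $\phi_{s,t}=X_t\circ X_s^{-1}$ is such a flow.

Fix $H\in(\frac12,1]$ and a nondecreasing function $\omega>0$, defined for small $r>0$, such that $\lambda(r):=\omega(r)^2/r^2$ is nonincreasing and
\begin{equation}\label{mod}
\lim_{r\downarrow0}\frac{\log\omega(r)}{\log r}=H,\qquad\limsup_{r\downarrow0}\frac{\lambda(\sqrt r)}{\lambda(r)}<1.
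\end{equation}
Examples are $r^H$ with $H<1$, and $r\log^\beta(1/r)$ with $\beta>0$. Write
$$
D_zf:=f(\cdot+z)-f,\qquad\Var_B(f):=\inf_{c}\frac1{|B|}\int_B|f(y)-c|^2\dif y .
$$
For a fixed $K\geq1$ and unit vectors $\theta\in\mR^d$, set
$$
\cV^\sigma_t(x,z,\theta):=\Var_{B(x,K\sqrt{|z|})}\big(D_z\sigma_t^*\theta\big).
$$
We use the following hypotheses.
\begin{enumerate}[{\bf (H$^\sigma_1$)}]
\item $\sigma$ is Borel, $K^{-1}\mI\leq\sigma\sigma^*\leq K\mI$, and $\sup_t\|\sigma_t\|_{C^\alpha}<\infty$ for every $\alpha<H$.
\item $\cV^\sigma_t(x,z,\theta)\leq C\omega(|z|)^2$ for all $t,x,\theta$ and all small $z$.
\item $\cV^\sigma_t(x,z,\theta)\geq c\,\omega(|z|)^2$, with $c>0$, for all $(t,x)$ in some nonempty open set, all $\theta$ and all small $z$.
\end{enumerate}
Our main result is the following.

\begin{theorem}\label{Main}
Let $b=0$, assume {\bf (H$^\sigma_1$)}, and consider the condition
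\begin{equation}\label{WY}
\int_{0+}\frac{r}{\omega(r)^2}\dif r=\infty .
\end{equation}
\begin{enumerate}[(i)]
\item If {\bf (H$^\sigma_2$)} and (\ref{WY}) hold, then SDE (\ref{SDE}) has unique strong solutions, and they form a stochastic homeomorphism flow.
\item If {\bf (H$^\sigma_3$)} holds and (\ref{WY}) fails, then SDE (\ref{SDE}) has no stochastic homeomorphism flow, on any probability space.
\end{enumerate}
Thus, under all three hypotheses, the flow exists if and only if (\ref{WY}) holds.
\end{theorem}

Next let $\sigma=\mI$, and let $b$ be a vector of distributions such that $g:=2(1-\Delta)^{-1}b$ belongs to $C_b^{1+\alpha}$ for every $\alpha<H$. As in \cite{FIR,ZZ}, the SDE is understood through Zvonkin's transformation \cite{Zv} on a short interval $[0,T]$; see Section 5. Put $G:=\nabla g=(\partial_jg^i)_{ij}$.

\begin{theorem}\label{Drift}
If {\bf (H$^G_2$)} and (\ref{WY}) hold, then $\dif X_t=b(X_t)\dif t+\dif W_t$ has unique strong solutions on $[0,T]$, and they form a stochastic homeomorphism flow. If {\bf (H$^G_3$)} holds and (\ref{WY}) fails, then it has no stochastic homeomorphism flow.
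\end{theorem}

\begin{remark}\rm
(a) Condition (\ref{WY}), imposed on the uniform modulus of continuity, is the uniqueness condition of Watanabe and Yamada \cite{WY} and the non-confluence condition of Yamada and Ogura \cite{YO}. Part (ii) is not a statement about uniqueness: for $d=1$, pathwise uniqueness always holds under {\bf (H$^\sigma_1$)}.

(b) Some condition on the directions is needed in (ii). The system $\dif X^1=f(X^2)\dif W^1$, $\dif X^2=\dif W^2$ has a homeomorphism flow for every H\"older continuous $f$. We make no claim for $H\leq\frac12$, or for coefficients whose upper and lower moduli lie on different sides of (\ref{WY}).

(c) The obstruction can be read off the generator. On $B(x,K\sqrt{|z|})$ we have $D_z|\sigma^*\theta|^2=2\sigma^*(x)\theta\cdot D_z\sigma^*\theta+O(|z|^{3\alpha/2})$. So if $\theta^*a\theta$ satisfies the lower bound required of $\sigma^*\theta$, then {\bf (H$^\sigma_3$)} holds for every square root $\sigma$ of $a$ satisfying {\bf (H$^\sigma_1$)}, whatever the value of $m$.
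\end{remark}

Lacunary series show where the borderline lies.

\begin{corollary}
Let $a_k=2^{(1-H)k}\log^\beta(k+1)$ with $\beta\geq0$, and $f(x)=\sum_{k\geq1}a_k2^{-k}\sin(2^kx)$. For a small $c_0>0$ define
$$
\sigma(x)=\Big(1+c_0\sum_{j=1}^df(x_j)\Big)\mI,\qquad b^i(x)=\sum_{j=1}^d\ \sum_{k\geq1,\ k\equiv i\ ({\rm mod}\ d)}a_k\cos(2^kx_j).
$$
Each of the equations $\dif X=\sigma(X)\dif W$ and $\dif X=b(X)\dif t+\dif W$ has a stochastic homeomorphism flow if and only if $H=1$ and $\beta\leq\frac12$.
\end{corollary}

Here $\sigma$ is never weakly differentiable, and $b$ is never a function.

\begin{proof}
Let $2^{-n-1}<|z|\leq2^{-n}$ and $n'=\lfloor n/2\rfloor$, and consider a cube of side $2\pi2^{-n'}$. The terms of $D_z\sigma$ with $k<n'$ oscillate on it by at most $C|z|a_{n'}$. The other terms have mean zero on the cube and are orthogonal there. Their total variance is a constant times
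$$
\sum_j\sum_{k\geq n'}a_k^24^{-k}\sin^2(2^{k-1}z_j)\asymp|z|^2\sum_{k\leq n}a_k^2 .
$$
Since $a_{n'}^2=o(\sum_{k\leq n}a_k^2)$, all three hypotheses hold with $\lambda(2^{-n})\asymp\sum_{k\leq n}a_k^2$. The same computation applies to $G^*\theta$, with $a_k$ replaced by a number comparable to $\theta_ia_k$ for $k\equiv i$. Finally, (\ref{WY}) means that $\sum_n1/\lambda(2^{-n})=\infty$.
\end{proof}

The main work is the proof of Theorem \ref{Main}(ii). The distance between two solutions is of little help there: they may attract or repel each other, depending on the compressibility of the noise \cite{GV,LR}. Instead we fix one forward solution $X$ and run the \emph{inverse} flow from a point close to the endpoint of $X$. On small scales its position relative to $X$ behaves like a diffusion which preserves Lebesgue measure, up to a factor that we can control, whatever the compressibility. For translation invariant flows on the line this is the duality of Harris \cite{Ha}. Hardy's inequality then drives the relative position away from zero, at rate $\lambda(r)$ on the scale $r$. If (\ref{WY}) fails, infinitely many scales are crossed in finite time.

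The paper is arranged as follows. Section 2 contains two averaging estimates. In Section 3 we prove an estimate valid for all trajectories at once and deduce part (i). Part (ii) is proved in Section 4, and Theorem \ref{Drift} in Section 5. The Appendix collects the standard facts that we use.

\section{Two averaging estimates}

In Sections 2--4, $b=0$ and {\bf (H$^\sigma_1$)} holds. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $B_R=B(0,R)$. Fix a smooth even probability density $\varrho$, supported in $B_1$ and constant on $B_{1/2}$. Put $\varrho_e=e^{-d}\varrho(\cdot/e)$ and $f^e=f*\varrho_e$. Given $L>0$, divide $\mR^d$ into cubes of side $L$, and let $\bar f$ be the function equal on each cube to the mean of $f$ over it. In this section $X$ is any solution of (\ref{SDE}).

The first estimate uses the freezing argument of \cite{FP,DR}.

\begin{lemma}\label{Av1}
Let $s<t$.
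\begin{enumerate}[(i)]
\item If $F=\Div\Gamma$, $|\Gamma|\leq e\leq\sqrt{t-s}$ and $|\nabla F|\leq1/e$, then $|\mE(F(X_t)|\sF_s)|\leq C(e/\sqrt{t-s})^{1/5}$.
\item If $F$ is Borel, $|F|\leq1$ and $\bar F=0$, then $|\mE(F(X_t)|\sF_s)|\leq C(L/\sqrt{t-s})^{1/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $v\leq t-s$ let $\tilde X=X_{t-v}+\int_{t-v}^t\sigma_u(X_{t-v})\dif W_u$. Given $\sF_{t-v}$, this variable is Gaussian with covariance at least $v\mI/K$, and the mean of $|X_t-\tilde X|$ is at most $Cv^{3/4}$. Integrating by parts, we get the bound $C(e/\sqrt v+v^{3/4}/e)$. Take $v=(t-s)(e/\sqrt{t-s})^{8/5}$.

(ii) We may assume that $L\leq\sqrt{t-s}$. For $L\leq e\leq\sqrt{t-s}$ we have $|F^e|\leq CL/e$, and $F-F^e=\sum_{j\geq1}(F^{2^{-j}e}-F^{2^{1-j}e})$ almost everywhere. By Theorem \ref{HK}, $X_t$ has a density. Part (i) applies to each term of the series, which gives the bound $CL/e+C(e/\sqrt{t-s})^{1/5}$. Take $e=L^{5/6}(t-s)^{1/12}$.
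\end{proof}

The second estimate says that oscillating stochastic integrals are almost unaffected by conditioning on the endpoints of $X$.

\begin{lemma}\label{Av2}
Let $\Delta=t-s$ and $\kappa=L/\sqrt\Delta\leq1$. Let $F_u(x)$ and $F'_u(x)$ be $\mR^m$-valued Borel functions bounded by $1$, with $\bar F_u=0$. Put $N_F(v)=\int_s^vF_u(X_u)\cdot\dif W_u$ and $N_F=N_F(t)$. Then
\begin{gather}
\Big\|\int_s^tF_u(X_u)\dif u\Big\|_1\leq C\Delta\kappa^{1/12},\qquad\big\|\mE(N_F|X_s,X_t)\big\|_1\leq C\sqrt\Delta\,\kappa^{1/6},\label{av1}\\
\big\|\mE\big(N_FN_{F'}-\langle N_F,N_{F'}\rangle\,\big|X_s,X_t\big)\big\|_1\leq C\Delta\kappa^{1/12}.\label{av2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows by expanding the second moment and using Lemma \ref{Av1}(ii). For the other two it suffices to test against $\xi=g(X_s,X_t)$ with $|g|\leq1$. By Theorem \ref{HK}, $\xi=\mE(\xi|\sF_s)+\int_s^th_u(X_u)\cdot\dif W_u$. Here $h$ is an $\sF_s$-measurable function, $|h_u|\leq C(t-u)^{-1/2}$, and $h_u$ oscillates by at most $CL^{1/2}(t-u)^{-3/4}$ on each cube. The last quantity also bounds $\overline{F_u\cdot h_u}$. Hence, by Lemma \ref{Av1}(ii), for $s\leq v<u<t$,
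\begin{equation}\label{av3}
\big|\mE\big((F_u\cdot h_u)(X_u)|\sF_v\big)\big|\leq\frac{C}{\sqrt{t-u}}\Big[\Big(\frac L{\sqrt{t-u}}\Big)^{\frac12}+\Big(\frac L{\sqrt{u-v}}\Big)^{\frac16}\Big].
\end{equation}
Taking $v=s$ and integrating in $u$ completes the proof of (\ref{av1}). By It\^o's formula, the mean of $\xi(N_FN_{F'}-\langle N_F,N_{F'}\rangle)$ equals
$$
\int_s^t\mE\big[N_F(u)(F'_u\cdot h_u)(X_u)\big]\dif u+\int_s^t\mE\big[N_{F'}(u)(F_u\cdot h_u)(X_u)\big]\dif u .
$$
In the first integral use (\ref{av1}) on $[s,u]$. In the second, replace $N_{F'}(u)$ by $N_{F'}(v)$ with $v=u-\kappa(u-s)$, at a total cost of $C\Delta\sqrt\kappa$, and then use (\ref{av3}).
\end{proof}

\section{SDE with zero drift: existence of the flow}

Fix $\frac12<\alpha<\alpha+\vartheta<H$ and put
$$
\gamma=\frac1{2-2\alpha}>1,\qquad\ell_n=2^{-\gamma n}.
$$
Let $\phi^n_{s,t}$ be the flow of diffeomorphisms generated by $\sigma^{\ell_n}$ (cf. \cite{Ku}). For a continuous path $Y$ on $[0,1]$, set
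$$
e_n(Y):=\max_{[s,t]}\ \sup_{u\in[s,t]}|Y_u-\phi^n_{s,u}(Y_s)|,
$$
where the maximum is over the dyadic intervals of length $2^{-n}$. Let $\sS$ be the random set of paths with $\sup_ne_n(Y)/\ell_n<\infty$. The next lemma is a path-by-path estimate in the spirit of Davie \cite{Da}. It needs only {\bf (H$^\sigma_1$)}.

\begin{lemma}\label{Unif}
Every solution of (\ref{SDE}) belongs to $\sS$ almost surely. Moreover, the following statements hold almost surely.
\begin{enumerate}[(i)]
\item For each $R$, the set $\sS_R:=\{Y\in\sS:\sup|Y|\leq R\}$ is compact in the uniform norm. There is a random $C_1<\infty$ such that $\sup|Y|\leq2\inf|Y|+C_1$ for all $Y\in\sS$.
\item For each $R$ there is a random $\Delta_R>0$ such that, for all $Y,Y'\in\sS_R$, $Z=Y-Y'$ and $|t-s|\leq\Delta_R$,
\begin{equation}\label{two}
|Z_t-Z_s|\leq\tfrac14|Z_s|+C|t-s|^\gamma .
\end{equation}
\end{enumerate}
\end{lemma}

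\begin{proof}
We have $2^{-n/2}\|\nabla\sigma^{\ell_n}\|_\infty\leq C\ell_n^\vartheta$ and $2^{-n/2}\|\sigma^{\ell_n}-\sigma\|_\infty\leq C\ell_n^{1+\vartheta}$. Let $[s,t]$ be dyadic of length $2^{-n}$, and put $\xi^j_u(x)=\phi^j_{s,u}(x)-x$ for $j=n,n+1$. By Burkholder's inequality, for every $p$ and every solution $Y$,
\begin{gather*}
\big\|\sup_u|\xi^j_u(x)|\big\|_p\leq C2^{-n/2},\qquad\big\|\sup_u|\xi^j_u(x)-\xi^j_u(y)|\big\|_p\leq C\ell_n^\vartheta|x-y|,\\
\big\|\sup_u|\xi^n_u(x)-\xi^{n+1}_u(x)|\big\|_p+\big\|\sup_u|Y_u-\phi^n_{s,u}(Y_s)|\big\|_p\leq C\ell_n^{1+\vartheta}.
\end{gather*}
The Borel--Cantelli lemma gives $Y\in\sS$. Next apply Kolmogorov's criterion with a H\"older exponent close to $1$, and Markov's inequality on an $\ell_n$-net. Almost surely there is $n_0$ such that, for $n\geq n_0$, all these intervals and all $x,y\in B_{4^n}$,
\begin{equation}\label{xi}
\begin{gathered}
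|\xi^j_u(x)|\leq1,\qquad|\xi^n_u(x)-\xi^{n+1}_u(x)|\leq\ell_n,\\
|\xi^j_u(x)-\xi^j_u(y)|\leq\ell_n^{\vartheta/4}(|x-y|+\ell_n).
\end{gathered}
\end{equation}
Let $Y\in\sS_R$, $n\geq n_0$ and $4^n\geq R+1$. Splitting each interval at its midpoint, we obtain from (\ref{xi})
$$
e_n(Y)\leq(2+\ell_n^{\vartheta/4})e_{n+1}(Y)+2\ell_n .
$$
Since $2^\gamma>2$, iteration gives $e_n(Y)\leq C_*\ell_n$ for all these $n$ (after enlarging $n_0$), where $C_*$ depends only on $\gamma$. This bound implies that $\sS_R$ is closed and equicontinuous. For the least admissible $n$ it shows that $Y$ oscillates by at most $C(2^{n_0}+\sqrt R)$, which proves (i). Together with (\ref{xi}) it also gives $|Z_u-Z_s|\leq\ell_n^{\vartheta/4}|Z_s|+C\ell_n$ on each dyadic interval $[s,t]$, and (ii) follows.
\end{proof}

\begin{lemma}\label{Mom}
Assume {\bf (H$^\sigma_2$)}. For every $p\in\mR$, all large $n$, $s<t$ and $x\neq y$,
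$$
\mE\sup_{u\in[s,t]}|\phi^n_{s,u}(x)-\phi^n_{s,u}(y)|^p\leq C_p\exp\{C_p\lambda(\ell_n)(t-s)\}\,|x-y|^p .
$$
\end{lemma}

\begin{proof}
We first show that, for every ball $B$ of radius $\rho\leq1$ and small $\ell$,
\begin{equation}\label{grad}
\frac1{|B|}\int_B|\nabla\sigma_t^\ell|^2\leq C\big(\lambda(\ell)+\rho^{4\alpha-4}\big).
\end{equation}
By chaining overlapping balls, {\bf (H$^\sigma_2$)} persists when the radius is multiplied by a constant. The function $\ell\nabla\sigma^\ell$ is an integral of the increments $D_z\sigma$, $\ell/2\leq|z|\leq\ell$, against a measure of bounded variation. So its variance on balls of radius $2\sqrt\ell$ is at most $C\omega(\ell)^2$. With $\ell'=\sqrt\ell$, write
$$
\nabla\sigma^\ell-\nabla\sigma^{\ell'}=(\nabla\sigma^\ell-\varrho_{\ell'}*\nabla\sigma^\ell)+(\varrho_\ell*\nabla\sigma^{\ell'}-\nabla\sigma^{\ell'}).
$$
The second term is bounded by $\ell\|\nabla^2\sigma^{\ell'}\|_\infty\leq C$. Thus the left side has mean square at most $C\lambda(\ell)$ on all balls of radius $\ell'$, and hence on all larger balls. Repeat this with $\ell^{1/2},\ell^{1/4},\dots$ until the scale first exceeds $\rho^2\wedge r_0$, where $r_0$ is a small constant. By (\ref{mod}) the bounds decrease geometrically, and the last gradient is at most $C\rho^{2\alpha-2}$. This proves (\ref{grad}).

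Let $\cM$ be the maximal function. Splitting $|\nabla\sigma^\ell|$ into its parts on and off $2B$ and using Lemma \ref{Std}(i), we see that $\cM|\nabla\sigma^\ell|$ also satisfies (\ref{grad}). The Gaussian bound of Theorem \ref{HK} holds for $\sigma^{\ell_n}$, uniformly in large $n$. So for $s\leq v<v'$,
\begin{multline*}
\mE\Big(\int_v^{v'}(\cM|\nabla\sigma_u^{\ell_n}|)^2(\phi^n_{s,u}(x))\dif u\Big|\sF_v\Big)\\
\leq C\lambda(\ell_n)(v'-v)+C(v'-v)^{2\alpha-1}.
\end{multline*}
We conclude as in \cite[Lemma 3.2]{Zh}. Let $Z_u=\phi^n_{s,u}(x)-\phi^n_{s,u}(y)$. By It\^o's formula and Lemma \ref{Std}(i), the drift and the quadratic variation of $\log|Z|$ are bounded by $CA$, where $A$ is the sum of the above integrals for $x$ and $y$ over $[s,t]$. Lemma \ref{Std}(ii), applied on intervals of length $c_q/\lambda(\ell_n)$, gives $\mE e^{qA}\leq2\exp\{C_q\lambda(\ell_n)(t-s)\}$ for every $q$. H\"older's and Doob's inequalities finish the proof.
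\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
Put $\kappa=(2\alpha-1)/8$ and $\ell=\ell_n$, so that $2^n\ell=\ell^{8\kappa}$. Choose $p$ large, and then $c>0$ so small that, on intervals of length
$$
T_n:=1\wedge\big(cn/\lambda(\ell_n)\big),
$$
the exponential in Lemma \ref{Mom} for $\pm p$ is at most $2^n$. Use Markov's inequality for the pairs of points of an $\ell^4$-net of $B_{4^n}$, and Kolmogorov's criterion with exponent $3/4$ between the points of the net. Almost surely, for large $n$, all $s\in2^{-n}\mathbb Z\cap[0,1]$, $0\leq t-s\leq T_n$ and $x,y\in B_{4^n}$,
\begin{equation}\label{lip}
\ell^\kappa(|x-y|-\ell)\leq|\phi^n_{s,t}(x)-\phi^n_{s,t}(y)|\leq\ell^{-\kappa}|x-y|+\ell .
\end{equation}
Let $Y,Y'\in\sS$ and $Z=Y-Y'$. If also $t\in2^{-n}\mathbb Z$, then telescoping over the dyadic intervals gives, for large $n$,
$$
|Y_t-\phi^n_{s,t}(Y_s)|\leq2^n(C_*\ell^{1-\kappa}+\ell)\leq\ell^{6\kappa}.
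$$
By (\ref{lip}) and (\ref{two}) it follows that $|Z_t|\leq C\ell^{-\kappa}(|Z_s|+\ell^{6\kappa})$ for arbitrary $s,t$, in either order, with $|t-s|\leq T_n$. Since $\ell_{2n}=\ell_n^2$,
$$
|Z_s|\leq\ell_{2n}^{2\kappa}\ \text{ and }\ |t-s|\leq T_n\quad\Longrightarrow\quad|Z_t|\leq\ell_n^{2\kappa}.
$$
By Cauchy's condensation test, (\ref{WY}) gives $\sum_jT_{2^j}=\infty$. Chaining the implication along $n=2^j$, we find that if $Z$ vanishes at one time, then it vanishes identically.

In particular pathwise uniqueness holds, and the same proof works from any starting time. By weak existence and the Yamada--Watanabe theorem, strong solutions exist. Take the solutions starting from rational points. By Lemma \ref{Unif}(i) and the uniqueness just proved, almost surely every $x$ is the starting point of exactly one path $X(x)\in\sS$, and $x\mapsto X(x)$ is continuous. Each map $X_t$ is injective and proper, so it is a homeomorphism by invariance of domain. For fixed $x$, $X(x)$ is the strong solution. Approximating $X_s^{-1}(x)$ by $\sF_s$-measurable simple variables, we see that $X_t(X_s^{-1}(x))$ is the strong solution starting from $(s,x)$. Hence $X_t\circ X_s^{-1}$ satisfies Definition \ref{Def}.
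\end{proof}

\section{SDE with zero drift: non-existence of the flow}

Suppose that {\bf (H$^\sigma_3$)} holds, that (\ref{WY}) fails, and that $\phi$ is a stochastic homeomorphism flow. Choose a set $[t_-,t_+]\times B(x_0,3\rho_0)$ on which {\bf (H$^\sigma_3$)} holds, and put $X_t=\phi_{t_-,t}(x_0)$. We take $t_+-t_-$ so small that $X$ stays in $B(x_0,\rho_0)$ up to time $t_+$ with probability at least $0.9$. For $y\in\mR^d$ and $t\in[t_-,t_+]$, define
$$
Z_t:=\phi_{t,t_+}^{-1}(X_{t_+}+y)-X_t,\qquad S(r):=\sup\{t:|Z_t|\geq r\},
$$
with $\sup\emptyset=-\infty$. The inverse flow is jointly continuous, so
\begin{equation}\label{cont}
\sup_t|Z_t|\to0\quad\text{almost surely as }y\to0 .
\end{equation}
We shall contradict this. Note that $Z_t$ is measurable with respect to
$$
\sG_t:=\sigma(X_t,\ \phi_{u,v},\ W_v-W_u:\ t\leq u\leq v),
$$
and that $\sG_t$ grows as $t$ decreases.

\subsection*{Scales}
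Put
$$
\alpha_0=\frac{2H+1}4,\qquad\beta=\frac{2H-1}8,\qquad\nu=\frac{m_0+9}{2H-1},
$$
where $m_0=m_0(d,\beta)$ is given by Lemma \ref{Sch}. For small $r>0$ let
$$
\delta=r^\eps,\qquad\tau=r^{2-2H},\qquad T(r)=\frac{\log(1/r)}{\lambda(r/\delta)}.
$$
Our goal is to show that, backward in time, $|Z|$ passes from $r$ to $r/\delta$ within time $T(r)$. Scaled lengths and times are measured in units of $r$ and $\tau$. By (\ref{mod}), $\sqrt\delta\leq T(r)/\tau\leq1/\delta$. Since (\ref{WY}) fails, $T(r)\to0$.

We use a long step $\eta$, a mollification length $\ell$ and a short step $h$:
$$
\eta=\delta^{M_1},\qquad\ell=\eta\,\delta^{M+3},\qquad h=\eta/N,\quad N=\lceil\ell^{-M_2}\rceil .
$$
The constants are chosen in the order $M,M_1,M_2,\eps$. The number $M=M(d,H)$ is fixed in Lemma \ref{Test}. Since $\alpha_0>\frac12$, we can take $M_1$ so large that
\begin{equation}\label{par}
\sqrt\eta\leq\delta^{\nu+4},\qquad\sqrt\eta\,\ell^{\alpha_0-1}\leq\delta .
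\end{equation}
Finitely many factors $\ell^{-C}$, with $C\geq1$ depending only on $d$, occur below. We take $M_2$ so large that they are all at most $h^{-\beta/4}$. Finally $\eps>0$ is taken small.

All statements are meant for sufficiently small $r$. We write $A\lesssim B$ if $A\leq C_{\eps'}r^{-\eps'}B$ for every $\eps'>0$. The abbreviation w.h.p.\ means off an event of probability $O(\delta)$.

By Lemma \ref{Unif} and continuity, all the trajectories of $\phi$ belong to $\sS$. Those which come within distance $1$ of $X$ are uniformly bounded. Apply (\ref{two}) with $\alpha$ so close to $H$ that $\delta(r\ell)^{2\alpha-2H}\to0$. We obtain an event $\Omega_*$, not depending on $r$ or $y$, with $P(\Omega_*)\geq0.8$, on which $X$ stays in $B(x_0,\rho_0)$ and the following holds. If $r\zeta_t$ is the difference of two such trajectories and $\ell\leq\rho\leq1$, then
\begin{equation}\label{slow}
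|\zeta_t-\zeta_s|\leq\tfrac14(|\zeta_s|+\rho)\qquad\text{whenever }|t-s|\leq\tau\delta\rho^{2-2H}.
\end{equation}
By (\ref{par}), the choice $\rho=\ell$ is allowed when $|t-s|\leq\tau\eta$.

Let $s_k=t_+-k\tau h$ and $I_k=[s_{k+1},s_k]$. We consider only those $k\geq0$ for which $I_k\subset[t_+-T_*,t_+]$, where $T_*:=(3\tau/\delta)\wedge(t_+-t_-)$. There are at most $3/(\delta h)$ of them. Define
\begin{gather*}
v_t(x,z):=r^{-H}D_{rz}\sigma_t^{r\ell}(x),\\
V_k(z):=\tau^{-1/2}\int_{I_k}v_t(X_t,z)\dif W_t,\qquad\psi_k(z):=z+V_k(z).
\end{gather*}
Let $v^0$ be defined like $v$, but without mollification. Then
\begin{equation}\label{v}
|v|\lesssim1+|z|,\qquad|v-v^0|\lesssim\ell^{\alpha_0},\qquad|\nabla_z^jv|\lesssim\ell^{\alpha_0-j}\quad(j\geq1).
\end{equation}
Put $\mB=B_{20/\delta}$ and $\cO_j=\{\delta^\nu/j<|z|<j/\delta\}$. By Burkholder's and Sobolev's inequalities, for every $p$,
\begin{equation}\label{V}
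\big\|\,\|V_k\|_{C^3(\mB)}\big\|_p\lesssim\sqrt h\,\ell^{-5}.
\end{equation}
So w.h.p.\ all the events $\Xi_k:=\{\|V_k\|_{C^3(\mB)}\leq h^{1/4}\}$ occur. On $\Xi_k$ the map $\psi_k$ is injective on $\mB$, and its inverse $\psi_k^{-1}$ is defined on $B_{19/\delta}$.

We first compare the inverse flow with these maps. Let $z_k:=Z_{s_k}/r$.

\begin{lemma}\label{Comp}
On $\Omega_*$, w.h.p., the following holds for every multiple $k$ of $N$ with $|z_k|\leq1/\delta$. The points $\psi_{k+j-1}^{-1}\circ\dots\circ\psi_k^{-1}(z_k)$, $1\leq j\leq N$, lie within $\delta^{\nu+1}$ of $z_k$, and the last of them lies within $9\ell$ of $z_{k+N}$.
\end{lemma}

\begin{proof}
Let $s=s_{k+N}$. For $u\in[s,s_k]$ and $|\zeta|\leq3/\delta$, put $\Psi_u(\zeta)=r^{-1}(\phi_{s,u}(X_s+r\zeta)-X_u)$. It solves
$$
\dif\Psi_u=\tau^{-1/2}v^0_u(X_u,\Psi_u)\dif W_u,\qquad\Psi_s=\zeta .
$$
Let $\hat\Psi_u(\zeta)$ be the Euler scheme for this equation with $v$ in place of $v^0$, in which only the second argument is frozen at the times $s_j$. Thus $\hat\Psi_{s_j}=\psi_j\circ\hat\Psi_{s_{j+1}}$.

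By (\ref{v}), $\|\sup_u|\Psi_u-\zeta|\|_p\lesssim\sqrt\eta/\delta\leq\delta^{\nu+3}$, and the increments of $\Psi$ over $I_j$ are $\lesssim\sqrt h/\delta\leq\ell$ in $L^p$. Burkholder's inequality, (\ref{par}) and (\ref{v}) now give
$$
\big\|\sup_u|\Psi_u(\zeta)-\hat\Psi_u(\zeta)|\big\|_p\lesssim\delta\ell,\qquad\big\|\sup_u|\hat\Psi_u(\zeta)-\hat\Psi_u(\zeta')|\big\|_p\leq C|\zeta-\zeta'| .
$$
Hence, w.h.p., $|\Psi_u-\hat\Psi_u|\leq\ell$ and $|\Psi_u-\zeta|\leq\delta^{\nu+2}$ on an $\ell^2$-net. By Kolmogorov's criterion, w.h.p., $\hat\Psi_u$ varies by at most $\ell$ over distances $\ell^2$. On $\Omega_*$, (\ref{slow}) gives
$$
\tfrac12(|\zeta-\zeta'|-\ell)\leq|\Psi_u(\zeta)-\Psi_u(\zeta')|\leq2|\zeta-\zeta'|+\ell .
$$
Therefore $|\Psi_u-\hat\Psi_u|\leq4\ell$ and $|\hat\Psi_u-\zeta|\leq\frac12\delta^{\nu+1}$ on all of $B_{3/\delta}$. By Brouwer's theorem, $\hat\Psi_{s_k}(\hat\zeta)=z_k$ for some $\hat\zeta\in B_{3/\delta}$. The points in the statement are the points $\hat\Psi_{s_{k+j}}(\hat\zeta)$. Finally $\Psi_{s_k}(z_{k+N})=z_k$, so that $|\hat\zeta-z_{k+N}|\leq2\cdot4\ell+\ell$.
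\end{proof}

We now condition on $\sX:=\sigma(X_{s_j}:\text{all }j)$. Put
$$
\sH_k:=\sX\vee\sG_{s_k},\qquad\mE_k:=\mE(\,\cdot\,|X_{s_{k+1}},X_{s_k}).
$$
The increments of $(\phi,W)$ over the intervals $I_k$ are independent, and $(X_{s_k},V_k)$ is a function of $X_{s_{k+1}}$ and of the increment over $I_k$. Hence \emph{the conditional law of $V_k$ given $\sH_k$ is its conditional law given $(X_{s_{k+1}},X_{s_k})$}.

Let $A_k$ be the matrix with columns $\mE_kV_k(e_i)$, where $(e_i)$ is the standard basis, and let $U_k=V_k-\mE_kV_k$. Define
$$
\fa_k=\tfrac1h\mE_k[U_kU_k^*],\qquad\fb_k=\tfrac1h\mE_k[(U_k\cdot\nabla)U_k],\qquad\cL_k=\tfrac12\fa_k^{ij}\partial_i\partial_j+\fb_k^i\partial_i .
$$
With $q(A):=\frac12((\tr A)^2-\tr A^2)$, direct differentiation gives the key identity
\begin{equation}\label{key}
\fc_k:=\cL_k^*1=\tfrac12\partial_i\partial_j\fa_k^{ij}-\partial_i\fb_k^i=\tfrac1h\mE_k\,q(\nabla U_k).
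\end{equation}
The form $q$ is a null Lagrangian: its polarization satisfies
\begin{equation}\label{null}
q(\nabla f,\nabla g)=\tfrac12\partial_i\big(f^i\partial_jg^j-f^j\partial_jg^i\big).
\end{equation}
This is the reason why compressibility plays no role. Set
$$
\mu_k:=\det(\mI+A_k)\exp\big(h\sup\nolimits_{\mB}\fc_k\big).
$$

\begin{lemma}\label{Env}
There is an event $\cE\in\sX$ with $P(\Omega_*\setminus\cE)\leq C/\log(1/r)$ on which the following holds for all $k$ and all $i\leq j$. The constant $c>0$ does not depend on $\eps$.
\begin{enumerate}[(a)]
\item $\mE_k\|V_k\|_{C^3(\mB)}^8\leq h^4\ell^{-48}$ and $\|\mE_kV_k(z)-A_kz\|_{C^2(\mB)}\leq h^2$.
\item $\fa_k(z)\geq c\,\tau\lambda(r|z|)|z|^2\,\mI$ on $\cO_{16}$.
\item $\|\fa_k\|_{C^\beta(B_R)}+\|\fb_k\|_{C^\beta(B_R)}\leq R^2/\delta$ for $1\leq R\leq20/\delta$.
\item $|(\mI+A_i)\cdots(\mI+A_j)-\mI|\leq\frac1{10}$ if $(j-i)h\leq\delta$.
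\item $\mu_i\cdots\mu_j\leq\delta^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take cubes of side $L=r^{(3-2H)/4}$, so that $L/\sqrt\tau=\sqrt r/L=r^{(2H-1)/4}$. Call a quantity \emph{negligible} if its $L^1(\Omega)$-norm is at most $r^{c}\delta^{-C}$, with $c,C>0$ independent of $\eps$. Since $\eps$ is chosen last, any $\delta^{-C}$ negligible quantities are w.h.p.\ all smaller than a prescribed power of $h$. This extends to suprema over $z\in\mB$ of functions with Lipschitz constant $\delta^{-C}$, by means of a net.

Call $F_t(x)$ \emph{oscillating} if $|F|\leq\delta^{-C}$ and $\sup|\bar F|$ is negligible. If $|f|\leq\delta^{-C}$, then $f-\bar f$ and $f-f^r$ are oscillating. So is $r\nabla_xf$, provided that it is bounded by $\delta^{-C}$. Since $\nabla_zv$ is a function of $x+rz$, it follows that $\nabla_z^2v$ is oscillating, as is the $z$-derivative of any polynomial in $\nabla_zv$. Write $\cN_F=\tau^{-1/2}\int_{I_k}F_t(X_t)\cdot\dif W_t$. By Lemma \ref{Av2}, if $F$ is oscillating and $|F'|\leq\delta^{-C}$, then
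\begin{equation}\label{neg}
\frac1\tau\int_{I_k}F_t(X_t)\dif t,\qquad\mE_k\cN_F,\qquad\mE_k\big[\cN_F\cN_{F'}-\langle\cN_F,\cN_{F'}\rangle\big]
\end{equation}
are negligible.

(a) The first bound holds w.h.p.\ by (\ref{V}), Jensen's inequality and Markov's inequality. By (\ref{neg}), $\mE_k\nabla^2V_k(z)$ is negligible. Since $V_k(0)=0$, Taylor's formula gives the second bound.

(b) Fix $z\in\cO_{16}$ and $|\theta|=1$. Let $F'=v(\cdot,z)^*\theta$ and $F=F'-\bar{F'}$. Then $h\,\theta^*\fa_k(z)\theta$ is the conditional variance of $\cN_{F'}$, so it is at least
$$
2\mE_k[\cN_F\cN_{F'}]-2\mE_k\cN_F\,\mE_k\cN_{F'}-\mE_k\cN_F^2 .
$$
We have $\overline{F\cdot F'}=\overline{|F|^2}$. So by (\ref{neg}) the last expression differs by a negligible quantity from
$$
\mE_k\Big[\frac1\tau\int_{I_k}\overline{|F_t|^2}(X_t)\dif t\Big].
$$
On a cube $Q$, $\overline{|F|^2}$ equals $\Var_Q(F')$. A fixed fraction of $Q$ can be filled with disjoint balls of radius $K\sqrt{r|z|}$. If $Q$ meets $B(x_0,2\rho_0)$, then {\bf (H$^\sigma_3$)} gives
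$$
\Var_Q\big(v^0(\cdot,z)^*\theta\big)\geq c\,r^{-2H}\omega(r|z|)^2=c\,\tau\lambda(r|z|)|z|^2\geq\delta^{2\nu+1}.
$$
As $|v-v^0|^2\lesssim\ell\leq\delta^{2\nu+8}$, the first inequality also holds for $v$, with a smaller $c$. Finally, w.h.p., for every $k$ the conditional probability that $X$ oscillates by more than $\rho_0$ on $I_k$ is at most $\frac12$. This proves (b) on $\Omega_*$.

(c) For $z,z'\in\mB$ let
$$
R(z,z')=\mE_k\big[V_k(z)V_k(z')^*-\langle V_k(z),V_k(z')^*\rangle\big].
$$
It vanishes when $z=0$ or $z'=0$. By (\ref{neg}), $\nabla_z^2\nabla_{z'}^jR$ and $\nabla_z^j\nabla_{z'}^2R$ are negligible for $j\leq2$. So $R$ is bilinear up to a negligible error. In the bracket, (\ref{neg}) also allows us to replace $v(x,z)v(x,z')^*$ by its convolution in $x$ with $\varrho_r$, which we denote by $\Gamma(x;z,z')$. Using (a), we find that w.h.p.
\begin{equation}\label{cov}
\frac1h\mE_k[U_k(z)U_k(z')^*]=\mE_k\Big[\frac1{\tau h}\int_{I_k}\Gamma_t(X_t;z,z')\dif t\Big]+\Lambda_k(z,z')+O(h)
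\end{equation}
in $C^2(\mB\times\mB)$, where $\Lambda_k$ is bilinear. Since $\|V_k(e_i)\|_p\lesssim\sqrt h$, evaluation at basis vectors shows that w.h.p.\ the coefficients of $\Lambda_k$ are at most $\delta^{-1/2}$.

Both $\fa_k$ and $\fb_k$ are obtained from (\ref{cov}) and its $z$-derivative at $z'=z$. It remains to bound the contribution of $\Gamma$. The function $g(\zeta)=r^{-H}\sigma_t^{r\ell}(x+r\zeta)$ has $\alpha_0$-H\"older seminorm $\lesssim1$ on unit balls, and $v_t(x+r\zeta,z)=g(\zeta+z)-g(\zeta)$. This settles $\fa_k$. The entries of $\nabla_z\Gamma$ at $z'=z$ are sums of integrals
$$
\int\varrho(\zeta)\big(g^{jl}(\zeta+z)-g^{jl}(\zeta)\big)\nabla g^{il}(\zeta+z)\dif\zeta .
$$
The $C^{\alpha_0-\beta}(B_1)$-norm of $g(\cdot+z)-g(\cdot+z')$ is $\lesssim|z-z'|^\beta$ for $|z-z'|\leq1$, and $\alpha_0-\beta>\frac12$. By Lemma \ref{Std}(iii), these integrals have $C^\beta(B_R)$-norm $\lesssim R$.

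(d) In the forward direction of time, the $A_k$ are martingale differences whose conditional $L^p$-norms are $\lesssim\sqrt h$. By Burkholder's inequality, the $L^p$-norm of the left side of (d) is $\lesssim\sqrt\delta$. So (d) holds w.h.p.

(e) By (\ref{neg}), $\nabla_z\mE_kq(\nabla V_k(z))$ is negligible. Indeed, it is a sum of terms $\mE_k[\cN_F\cN_{F'}]$ with $F$ oscillating, and the integrand of the total bracket is the $z$-derivative of a polynomial in $\nabla_zv$. Let $J_k=\nabla V_k(0)$. By (\ref{key}) and (a), w.h.p.,
$$
h\fc_k(z)=\mE_kq(J_k)-q(A_k)+O(h^2)\quad\text{on }\mB .
$$
Thus $\fc_k$ is constant up to $O(h)$. Testing (\ref{key}) against $\varrho$ and using (c), we get $|\fc_k|\leq C/\delta$. Together with (d), this shows that $\mu_i\cdots\mu_j\leq C$ when $(j-i)h\leq\delta$. It therefore suffices to bound the products by $C\delta^{-7/2}$ for $O(\delta^{-2})$ equally spaced values of $j$.

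Let $c_k=\mE(q(J_k)|\sF_{s_{k+1}})$ and $\xi_k=\mE_k[\tr J_k+q(J_k)]-c_k$. Since $\det(\mI+A)=1+\tr A+q(A)+O(|A|^3)$, w.h.p.
$$
\mu_k=1+\xi_k+c_k+O(\ell^{-C}h^{3/2})\leq|1+\xi_k|\exp(c_k+h^{4/3}).
$$
The $\xi_k$ are forward martingale differences, so
$$
\mE\big(|1+\xi_k|\,\big|\sF_{s_{k+1}}\big)\leq1+2\mE\big(|\xi_k|^3\big|\sF_{s_{k+1}}\big)\leq1+h^{4/3}.
$$
By the maximal inequality for supermartingales, for fixed $j$ we have $\max_i\prod_{k=i}^j|1+\xi_k|\leq\delta^{-3}$ off an event of probability $C\delta^3$. Hence (e) follows from Markov's inequality once we show that
\begin{equation}\label{sew}
\Big\|\max_{i\leq j}|c_i+\dots+c_j|\Big\|_2\leq C .
\end{equation}

Let $Q_e$ be the sum of $q(\nabla\cdot)$ over the columns of $\sigma^e$, and put $\mathcal A_{s,t}=\mE(\int_s^tQ_{r\ell}(u,X_u)\dif u|\sF_s)$. Then $c_k=\mathcal A_{s_{k+1},s_k}$. Fix $\alpha\in(\frac12\vee\frac{19H}{20},H)$ with $\alpha\neq\frac9{10}$. By (\ref{null}), $Q_e-Q_{2e}$ is the divergence of a field bounded by $Ce^{2\alpha-1}$. Its gradient is bounded by $Ce^{2\alpha-3}$, and $|Q_e|\leq Ce^{2\alpha-2}$. Apply Lemma \ref{Av1}(i) at the scales $e=2^nr\ell\leq\sqrt{u-s}$, sum over $n$, and integrate in $u$. The result is
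$$
|\mathcal A_{s,t}|\leq C(t-s)^\alpha+C(r\ell)^{2\alpha-\frac95}(t-s)^{\frac9{10}}.
$$
For $t-s=T_*$ the last term is at most $r^{2\alpha-9H/5}\delta^{-C}\leq1$. So with $\alpha'=\alpha\wedge\frac9{10}>\frac12$,
$$
|\mathcal A_{s,t}|\leq C\big((t-s)/T_*\big)^{\alpha'}\qquad\text{for }t-s\leq T_* .
$$
Bisect $[s_{j+1},s_i]$ repeatedly at grid points. Each bisection changes the sum of $\mathcal A$ over the partition by a sum of orthogonal terms $\mathcal A_{s,u}+\mathcal A_{u,t}-\mathcal A_{s,t}$, as in L\^e's stochastic sewing lemma \cite{Le}. Summing a geometric series, we get $\|c_i+\dots+c_j\|_2\leq C((s_i-s_{j+1})/T_*)^{\alpha'}$. Kolmogorov's chaining now gives (\ref{sew}).
\end{proof}

Next we construct a test function. Let $n$ be a multiple of $2N$ such that $\Theta:=nh$ lies between $T(r)/(4\tau)$ and $T(r)/(2\tau)$. Let $\chi$ be smooth with $1_{B_2}\leq\chi\leq1_{B_3}$. Given $k_0$, define for $k_0\leq k<k_0+n$
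$$
f_k(z):=\frac2\Theta\,1_{\{k\geq k_0+n/2\}}+\delta^{-2-\nu(2-2H)}\chi(z/\delta^\nu).
$$
The first term detects paths which are too slow. The second detects paths which come too close to zero.

\begin{lemma}\label{Test}
On $\cE$ there are $\sX$-measurable functions $w_k\geq0$, $k_0\leq k\leq k_0+n$, such that $|\nabla w_k|\leq\delta^{-M}$ on $\cO_4$, $w_{k_0}(z)\leq\delta$ for $\frac12\leq|z|\leq2$, and
\begin{equation}\label{step}
\mE_k\big[w_{k+1}(\psi_k^{-1}(z))1_{\Xi_k}\big]\leq w_k(z)-hf_k(z)+h^{1+\beta/4},\qquad z\in\cO_2 .
\end{equation}
Here $w_{k+1}$ is held fixed in the expectation.
\end{lemma}

\begin{proof}
Put $w_k=0$ for $k\geq k_0+n$. Given $w_{k+1}$, solve
$$
\partial_tu=\cL_ku+f_k\ \text{ in }(0,h]\times\cO_{16},\qquad u(0,z)=w_{k+1}((\mI+A_k)^{-1}z),
$$
with zero boundary values. Let $w_k=u(h)$, extended by zero. By the maximum principle, $0\leq u\leq\delta^{-\nu-4}$.

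{\it Integral bounds.} For a nonnegative solution of the homogeneous equation,
$$
\frac{\dif}{\dif t}\int u\leq\int\fc_ku,\qquad\frac{\dif}{\dif t}\int u^2=-\int\nabla u\cdot\fa_k\nabla u+\int\fc_ku^2 .
$$
We use (b), the bound $\lambda(16r/\delta)\geq\lambda(r/\delta)/256$, and Hardy's inequality $\int|z|^2|\nabla u|^2\geq\frac{d^2}4\int u^2$. They give
$$
\int\nabla u\cdot\fa_k\nabla u\geq c\,\tau\lambda(r/\delta)\int u^2 .
$$
The linear substitution multiplies both integrals by at most $\det(\mI+A_k)$. By (e), the homogeneous evolution over a scaled time $t$ therefore multiplies $\int u$ by at most $2\delta^{-4}$, and $\int u^2$ by at most $2\delta^{-4}e^{-c\tau\lambda(r/\delta)t}$. For $t\geq\Theta/4$ the exponential is at most $r^{c'}$, with $c'>0$ independent of $\eps$. So by Duhamel's formula, during the steps $k<k_0+n/4-1$,
\begin{equation}\label{L1}
\int u\leq C\delta^{-d-2}r^{c'/2}+C\delta^{-4}\,\Theta\,\delta^{-2-\nu(2-2H)+\nu d}\leq C\delta^{\nu(2H-1)-7}.
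\end{equation}

{\it Regularity.} On a stretch of steps $i\leq k\leq j$ of scaled length $\delta$, replace $u(t,z)$ in step $k$ by $u(t,(\mI+A_k)\cdots(\mI+A_j)z)$. This removes the jumps between the steps. By (d), it changes the bounds on the coefficients only by constant factors. So Lemma \ref{Sch} applies.

On $\{\frac14\leq|z|\leq4\}$, (b) and (c) allow us to take $\Lambda=C/\delta$ there. Moreover $f_k=0$ on this set for $k<k_0+n/2$. By (\ref{L1}) and the choice of $\nu$, we get $w_{k_0}\leq C\delta^2\leq\delta$ for $\frac12\leq|z|\leq2$. On $\cO_8$ we can take $\Lambda=\delta^{-2\nu-4}$. It follows that, at all times,
\begin{equation}\label{reg}
\|u\|_{C^{2+\beta}(\cO_4)}+\|\partial_tu\|_{C^\beta(\cO_4)}\leq\delta^{-M},
\end{equation}
where $M$ depends only on $d$ and $H$. This fixes $M$.

{\it One step.} Write $w=w_{k+1}$, $V=V_k$, and $\approx$ for equality up to $O(\ell^{-C}h^{1+\beta/2})$. On $\Xi_k$,
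$$
\psi_k^{-1}(z)=z-V(z)+(V\cdot\nabla)V(z)+O(\|V\|_{C^3(\mB)}^3).
$$
By (a), the conditional probability of $\Xi_k^c$ is at most $h^2\ell^{-48}$. Taylor's formula, (a) and (\ref{reg}) give
\begin{align*}
\mE_k[w(\psi_k^{-1}(z))1_{\Xi_k}]&\approx w+\nabla w\cdot\mE_k[-V+(V\cdot\nabla)V]+\tfrac12\partial_i\partial_jw\,\mE_k[V^iV^j]\\
&\approx w((\mI+A_k)^{-1}z)+h\cL_kw(z).
\end{align*}
By (\ref{reg}) and interpolation, $\|u(t)-w\|_{C^2(\cO_2)}\leq\ell^{-C}h^{\beta/2}$ during step $k$. Integrating the equation for $u$, we see that the last line is $\approx w_k(z)-hf_k(z)$. This proves (\ref{step}).
\end{proof}

We can now show that one range of scales is crossed in time.

\begin{proposition}\label{Stage}
For small $r$, uniformly in $|y|\leq r$,
$$
P\Big(\Omega_*,\ \ t_+-S(r)\leq\frac\tau\delta\wedge\frac{t_+-t_-}2,\ \ S(r/\delta)<S(r)-T(r)\Big)\leq\frac C{\log(1/r)}.
$$
\end{proposition}

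\begin{proof}
Let $k_0$ be the first multiple of $N$ with $s_{k_0}\leq S(r)$. It is a stopping time for $(\sH_k)$. We work on the $\sH_{k_0}$-measurable event on which $\cE$ occurs, $S(r)$ satisfies the stated bound, and $\frac12\leq|z_{k_0}|\leq2$. On $\Omega_*$ the last condition is automatic, by (\ref{slow}). The steps $k_0\leq k<k_0+n$ all lie in $[t_+-T_*,t_+]$.

Put $\hat z_k=z_k$ if $N$ divides $k$, and $\hat z_k=\psi_{k-1}^{-1}(\hat z_{k-1})$ otherwise. Say that step $k$ breaks down if $\Xi_k$ fails, or if $\psi_k^{-1}(\hat z_k)$ violates a conclusion of Lemma \ref{Comp}. Let $k_*$ be the first index at which one of the following happens: the preceding step broke down; $N$ divides $k_*$ and $z_{k_*}\notin\cO_1$; or $k_*=k_0+n$. Before $k_*$ we have $\hat z_k\in\cO_2$.

Replacing $\psi_k^{-1}(\hat z_k)$ by $z_{k+1}$ at the end of a long step changes $w_{k+1}$ by at most $9\ell\delta^{-M}=9\eta\delta^3$. Sum (\ref{step}) over $k_0\leq k<k_*$ and use $w_k\geq0$. We obtain
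$$
\mE\Big(\sum_{k_0\leq k<k_*}hf_k(\hat z_k)\Big|\sH_{k_0}\Big)\leq\delta+\Theta(h^{\beta/4}+9\delta^3)\leq2\delta .
$$
Suppose that $\Omega_*$ occurs, that no step breaks down, and that $|z_{k_*}|<1/\delta$. We claim that the sum is then at least $1$. If $k_*=k_0+n$, this follows from the first term of $f_k$. Otherwise $|z_{k_*}|\leq\delta^\nu$. By (\ref{slow}) with $\rho=\delta^\nu$, we then have $|\hat z_k|<2\delta^\nu$ during a scaled time of at least $\frac12\delta^{1+\nu(2-2H)}$ before $k_*$. All of this time comes after $k_0$, because $|z_{k_0}|\geq\frac12$. So the claim follows from the second term of $f_k$.

By Lemmas \ref{Comp} and \ref{Env}, we conclude that $|z_{k_*}|\geq1/\delta$ on $\Omega_*$, off an event of probability $C/\log(1/r)$. In that case $S(r/\delta)\geq S(r)-\tau(\eta+\Theta)\geq S(r)-T(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
Let $r_j=\exp(-(1-\eps)^{-j})$, so that $r_j^{1-\eps}=r_{j-1}$. Since $\lambda$ is nonincreasing,
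$$
T(r_j)=\frac{\log(1/r_j)}{\lambda(r_{j-1})}\leq C\int_{r_{j-1}}^{r_{j-2}}\frac{r}{\omega(r)^2}\dif r .
$$
As (\ref{WY}) fails, $\sum_jT(r_j)<\infty$. If $H<1$, then (\ref{mod}) also gives $\sum_{i>j}T(r_i)=r_j^{2-2H+o(1)}$. So in all cases there is $j_0$ such that
$$
\sum_{i>j}T(r_i)\leq r_j^{2-2H-\eps}\wedge\frac{t_+-t_-}2\quad\text{for }j\geq j_0,\qquad\sum_{j>j_0}\frac C{\log(1/r_j)}\leq0.1 .
$$
Let $J>j_0$ and $|y|=r_J$, so that $S(r_J)=t_+$. Apply Proposition \ref{Stage} successively with $r=r_J,r_{J-1},\dots,r_{j_0+1}$. With probability at least $0.7$ we get $S(r_{j_0})\geq t_-$, that is, $\sup_t|Z_t|\geq r_{j_0}$. Letting $J\to\infty$, we contradict (\ref{cont}).
\end{proof}

\section{Zvonkin's transformation and Proof of Theorem \ref{Drift}}

Let $P_s=e^{s\Delta/2}$. We have $b=\frac12g-\frac12\Div G$. By Lemma \ref{Std}(iii), scaling and a partition of unity, for $\frac12<\alpha,\alpha'<H$, $s\leq1$ and $k\geq0$,
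\begin{equation}\label{heat}
|\nabla^kP_s(fb)(y)|\leq Cs^{(\alpha-1-k)/2}\big(|f(y)|+s^{\alpha'/2}\|f\|_{C^{\alpha'}}\big).
\end{equation}
Hence, for small $T$, the map $u\mapsto\int_t^{2T}P_{s-t}((\mI+\nabla u_s)b)\dif s$ is a contraction in $L^\infty(0,2T;C_b^{1+\alpha'})$. Its fixed point solves
$$
\partial_tu+\tfrac12\Delta u+(\mI+\nabla u)b=0,\qquad u_{2T}=0,
$$
and satisfies $|\nabla u|\leq\frac12$. By (\ref{heat}) again, for every $\alpha<H$, $\nabla u$ is $\alpha$-H\"older in $x$ and $\frac\alpha2$-H\"older in $t$.

Put $\Phi_t(x)=x+u_t(x)$ and $\Sigma_t=\nabla\Phi_t\circ\Phi_t^{-1}$. By definition, $X$ solves $\dif X=b(X)\dif t+\dif W$ on $[0,T]$ if $Y_t=\Phi_t(X_t)$ solves $\dif Y=\Sigma_t(Y)\dif W$. The flows of the two equations are conjugate by $\Phi$, and {\bf (H$^\Sigma_1$)} holds.

\begin{lemma}\label{Exp}
For $t\leq T$, $x\in\mR^d$ and $|z|\leq1$,
$$
|D_z\nabla\Phi_t(x)-\nabla\Phi_t(x)D_zG(x)|\leq C|z| .
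$$
\end{lemma}

\begin{proof}
Fix $(t,x)$, and put $A=\nabla\Phi_t(x)$ and $w=u-Ag$. Then
$$
w_t=-AP_{2T-t}g+\int_0^{2T-t}P_s\big((\nabla\Phi_{t+s}-A)b+\tfrac12Ag\big)\dif s .
$$
The terms containing $g$ have bounded second derivatives. By (\ref{heat}), for $|y-x|\leq|z|$,
$$
|\nabla^kP_s((\nabla\Phi_{t+s}-A)b)(y)|\leq Cs^{(\alpha-1-k)/2}(\sqrt s+|z|)^\alpha .
$$
Use this with $k=1$ for $s\leq|z|^2$, and with $k=2$ for $s>|z|^2$. Since $\alpha>\frac12$,
$$
|D_z\nabla w_t(x)|\leq C|z|+C|z|^{2\alpha}+C|z|\int_0^1s^{\alpha-3/2}\dif s\leq C|z| .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{Drift}]
Fix $K'\geq1$, $t\leq T$ and $y_0=\Phi_t(x_0)$. Put $A=\nabla\Phi_t(x_0)$ and $z'=A^{-1}z$. For $y=\Phi_t(x)\in B(y_0,K'\sqrt{|z|})$ we have $\Phi_t^{-1}(y+z)=x+z'+O(|z|^{1+\alpha/2})$. By Lemma \ref{Exp},
$$
D_z\Sigma_t(y)=A\,D_{z'}G(x)+O\big(|z|+|z|^{\alpha+\alpha^2/2}\big).
$$
By (\ref{mod}), the error is $o(\omega(|z|))$ if $\alpha$ is close to $H$. The maps $\Phi_t$ are uniformly bi-Lipschitz, $|A^*\theta|\asymp1$, and $\omega(|z'|)\asymp\omega(|z|)$. Hence, for $K'$ large, {\bf (H$^G_2$)} implies {\bf (H$^\Sigma_2$)} and {\bf (H$^G_3$)} implies {\bf (H$^\Sigma_3$)}, with $K'$ in place of $K$. It remains to apply Theorem \ref{Main} on $[0,T]$.
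\end{proof}

\section{Appendix}

The bounds in the following theorem are contained in \cite[Theorem 1.2]{MPZ}.

\begin{theorem}\label{HK}
Let $b=0$ and assume {\bf (H$^\sigma_1$)}. Then (\ref{SDE}) has a weak solution, which is unique in law, and its transition density satisfies
$$
|\nabla_x^jp(s,x;t,y)|\leq C(t-s)^{-\frac{d+j}2}\exp\Big(-\frac{|x-y|^2}{C(t-s)}\Big),\qquad j=0,1,2 .
$$
Here $C$ depends only on $d$, $K$ and one H\"older norm of $\sigma$. Moreover, for bounded Borel $g$ and $g_u(x)=\int p(u,x;t,y)g(y)\dif y$,
$$
g(X_t)=g_s(X_s)+\int_s^t(\sigma_u^*\nabla g_u)(X_u)\cdot\dif W_u .
$$
\end{theorem}

For the last formula, apply It\^o's formula on $[s,t']$, $t'<t$, to the function $g_u$ built from $\sigma^e$. Let $e\to0$, using the bound with $j=2$, and then let $t'\uparrow t$.

In the next lemma, (i) and (ii) are recalled in \cite[Appendix]{Zh}. Part (iii) is Young's inequality for products of distributions (cf. \cite[Section 2.8]{BCD}).

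\begin{lemma}\label{Std}
\begin{enumerate}[(i)]
\item The Hardy--Littlewood maximal operator $\cM$ is bounded on $L^2(\mR^d)$. For smooth $f$,
$$
|f(x)-f(y)|\leq C|x-y|\big(\cM|\nabla f|(x)+\cM|\nabla f|(y)\big).
$$
\item (Khasminskii) If $\xi\geq0$ is progressively measurable and $\mE(\int_u^t\xi|\sF_u)\leq\frac12$ for all $u\in[s,t]$, then $\mE(\exp\int_s^t\xi|\sF_s)\leq2$.
\item If $\alpha,\alpha'\in(0,1)$, $\alpha+\alpha'>1$, and $\varphi$ is smooth and supported in $B_1$, then
$$
\Big|\int\varphi f\nabla g\Big|\leq C\|\varphi\|_{C^1}\|f\|_{C^{\alpha'}(B_1)}\|g-g(0)\|_{C^\alpha(B_1)} .
$$
\end{enumerate}
\end{lemma}

Finally, we need the interior Schauder estimate with polynomial dependence on the coefficients.

\begin{lemma}\label{Sch}
For $\beta\in(0,1)$ there is $m_0=m_0(d,\beta)$ with the following property. Let $\Lambda\geq2$. Let $u$ be a continuous function on $[-1/\Lambda,0]\times B_{1/\Lambda}$, bounded in $C^{2+\beta}$ in space, which solves
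$$
\partial_tu=a^{ij}\partial_i\partial_ju+b^i\partial_iu+f .
$$
Assume that the coefficients are measurable in $t$, that $a\geq\Lambda^{-1}\mI$, and that $\|a(t)\|_{C^\beta}+\|b(t)\|_{C^\beta}\leq\Lambda$. Then
$$
\|u(0)\|_{C^{2+\beta}(B_{\Lambda^{-m_0}})}\leq\Lambda^{m_0}\sup_t\big(\|u(t)\|_{L^1}+\|f(t)\|_{C^\beta}\big).
$$
\end{lemma}

\begin{proof}
First let $a=a(t)$ and $b=0$, on the whole space and with zero initial data. The propagator is $e^{(t-s)\Delta/\Lambda}$ followed by convolution with a probability measure. So the usual proof for the heat equation gives $\sup_t[\nabla^2u]_\beta\leq C\Lambda\sup_t[f]_\beta$ for the H\"older seminorms.

In general, let $S$ be the supremum on the right side of the assertion, and let $\varphi(\rho)$ be the supremum over $t\in[-\rho^2,0]$ of $[\nabla^2u(t)]_\beta$ on $B_\rho$. Take $\rho_0=(C'\Lambda^2)^{-1/\beta}$ with $C'$ large, and $\rho_0/2\leq\rho<\rho'\leq\rho_0$. Freeze $a$ at $z=0$ and apply the first case to $u$ times a cutoff function. Interpolate the lower order norms between $\varphi(\rho')$ and the $L^1$-norm. This gives
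$$
\varphi(\rho)\leq\tfrac12\varphi(\rho')+\big(\Lambda/(\rho'-\rho)\big)^CS .
$$
The standard iteration lemma yields $\varphi(\rho_0/2)\leq\Lambda^CS$, and one more interpolation completes the proof.
\end{proof}

\end{document}
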